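# Discrete $\mathcal N=1$ super Weil–Petersson volumes from DSSYK at every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmed, Naskar and Saraswat obtained $q$-deformed $\mathcal N=1$ super Weil–Petersson volumes from the hard edge of the $\mathcal N=1$ double-scaled SYK (DSSYK) model. They asked whether these are the top-degree parts of discrete volumes. We prove that they are, for every genus and every number of boundaries. In a suitable variable, the full DSSYK measure defines a spectral curve with two hard edges. Its discrete volumes have degree $2g-2$, obey a lattice Stanford–Witten recursion, and tend to the super Weil–Petersson volumes. We do the same for the volumes of Do and Norbury, including Ramond punctures. We then treat the previously proposed curve, which has one hard and one soft edge. The factor that seemed to have no degree is a squared theta function of degree one. The real obstruction is that this curve yields the super volumes only for $g\le2$. We trace it to the terms that are irrelevant at the hard edge.

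## 1 Introduction

### 1.1 Background and context

The genus expansion of Jackiw–Teitelboim gravity is built from the Weil–Petersson volumes $V^{WP}_{g,n}$ [2]. They obey Mirzakhani's recursion [3], which is an instance of topological recursion [4]. With $\mathcal N=1$ supersymmetry they are replaced by the super volumes $V^{SWP}_{g,n}$, which obey the recursion of Stanford and Witten [5, 6].

The bosonic volumes have a discrete refinement. Consider a spectral curve

$$x=z+\frac1z,\qquad y\,dx=F(z)\frac{dz}{z},\qquad \omega_{0,2}=\frac{dz_1dz_2}{(z_1-z_2)^2},\tag{1.1}$$

with $F(1/z)=F(z)$. The ramification points $z=\pm1$ are the spectral edges. An edge is *hard* if $F$ is nonzero there, and *soft* if $F$ has a double zero. For $n\geq1$ and $\chi:=2g-2+n>0$, topological recursion defines discrete volumes by

$$\omega_{g,n}=\sum_{b_1,\dots,b_n\ge1}N_{g,n}[F](b)\prod_{i=1}^n b_iz_i^{b_i-1}dz_i .\tag{1.2}$$

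Building on [8], Okuyama [7] took $F$ from the DSSYK density with parameter $q=e^{-\lambda}$. His volumes are quasi-polynomials, meaning polynomials once the parities of the $b_i$ are fixed. Their coefficients involve

$$\zeta_q(2m)=\sum_{k\ge1}\frac{q^{km}}{(1-q^k)^{2m}} .$$

He conjectured that they reproduce $V^{WP}_{g,n}(L)$ in the *scaled limit* $\lambda\to0$, $\lambda b_i\to L_i$. This was proved in [9, 10]. Do and Norbury [10] also identified the top-degree parts, for the grading $\deg b_i=1$ and $\deg\zeta_q(2m)=2m$, with their $q$-deformed volumes [11].

Two $q$-deformations of the $\mathcal N=1$ volumes are known. The polynomials $\hat V_{g,n}$ of [11] involve $\zeta_q^{odd}$, the sum above restricted to odd $k$. Do and Norbury suggested that Okuyama's methods should have a corresponding super variant. The polynomials $V^{qSWP}_{g,n}$ of Ahmed, Naskar and Saraswat [1] come from the hard edge of $\mathcal N=1$ DSSYK [12] and involve

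$$\xi_q(2m)=\sum_{k\ge1}\frac{(-q)^{km}}{(1+(-q)^k)^{2m}}=(-1)^m\zeta_q^{odd}(2m)+\xi_q^{even}(2m).$$

They computed examples up to genus three. They called $\xi_q^{even}$ irrelevant because it drops out of the scaled limit.

Two questions were left open in [1].

- Is either family the top-degree part of a discrete volume? The attempt made there stopped at $\omega_{1,1}$, which contains an exponential that appeared to have no degree.
- Do the irrelevant terms have a physical role?

The closest related work is the $\mathcal N=2$ construction of Ahmed and Naskar [13]. They found that averaging over parities does not separate the two edges of their curve. They recovered the edge volumes by discarding every residue at the other edge.

### 1.2 Goals and results of this work

We answer both questions without discarding any residues. Define

$$P_{odd}(w)=\prod_{k\ \rm odd}\frac{(1-q^kw)(1-q^k/w)}{(1-q^k)^2},\qquad P_{even}(w)=\prod_{k\ \rm even}\frac{(1+q^kw)(1+q^k/w)}{(1+q^k)^2},$$

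where $k\geq1$, and put

$$M(w)=\frac{(1+w)^2}{4w}P_{odd}(w)P_{even}(w).\tag{1.3}$$

The $\mathcal N=1$ DSSYK spectral measure is proportional to $(-q,e^{\pm2i\theta};-q)_\infty\,d\theta$, with $E=a\cos^2\theta$ [1, 12]. In terms of $\alpha=\frac\pi2-\theta$, it is proportional to $M(e^{2i\alpha})\,d\alpha$.

The curve of [1] takes $x$ linear in $E$. Up to normalization and $z\to-z$, it is (1.1) with $F=M(z)$. We instead take

$$x=2\cos\alpha=\pm2\sqrt{1-E/a},\qquad 0\le\alpha\le\pi .$$

This gives $F=M(z^2)$. The distribution of $E$ is unchanged, but both edges now lie at $E=0$ and both are hard. We give $\xi_q(2m)$, $\zeta_q^{odd}(2m)$ and $\zeta_{-q}(2m)$ degree $2m$.

**Result 1.** *Let $(F,V)$ be either $(M(z^2),V^{qSWP})$ or $(P_{odd}(z^2),\hat V)$. Then $N_{g,n}[F]$ vanishes if $g=0$ or if $\sum b_i$ is odd. Otherwise it is a quasi-polynomial of degree $2g-2$, even in each $b_i$. Its coefficients are rational polynomials in the $\xi_q(2m)$ or the $\zeta_q^{odd}(2m)$, respectively. Moreover*

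$$N_{g,n}[F](b)=2V_{g,n}(b)+(\text{degree}\le2g-4),\qquad \lambda^{2g-2}N_{g,n}[F](b)\to2V^{SWP}_{g,n}(L).\tag{1.4}$$

*These volumes obey the discrete Stanford–Witten recursion (3.2).*

For the second family we also prove positivity and give a convergent matrix integral. Both families extend to Ramond punctures.

Next we return to $F=M(z)$. Separate its volumes by parity:

$$N_{g,n}[M](b)=\sum_{I\subset\{1,\dots,n\}}(-1)^{\sum_{i\in I}b_i}\,N^I_{g,n}(b).$$

The boundaries in $I$ sit at the soft edge, so $N^\varnothing_{g,n}$ is the candidate for a discrete super volume. Let $\vartheta=\sum_{k\in\mathbb Z}q^{k^2}$ and set $\deg\vartheta^2=1$. Let $V^B_{g,n}$ be the bosonic volumes of [11] with $q\to-q$, and put

$$U_{g,n}(b)=(-\vartheta^2)^{-\chi}\,4^{1-g}\,V^B_{g,n}(2b).$$

We set $U_{g,n}=0$ if $g<0$ or $\chi\le0$.

**Result 2.** *Each $N^I_{g,n}$ is a rational polynomial in the $b_i^2$, $\vartheta^{-2}$, $\xi_q(2m)$ and $\zeta_{-q}(2m)$. Its top-degree part is given in the table. When the entry is zero, so is $N^I_{g,n}$.*

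| Case | Top-degree part | Degree |
|---|---|---|
| $I=\varnothing$, $g\le2$ | $4^{1-g}V^{qSWP}_{g,n}(2b)$ | $2g-2$ |
| $I=\varnothing$, $g\ge3$ | $-\frac{n!}{32}U_{g-1,1}(0)$ | $4g-7$ |
| $\lvert I\rvert=m$, $0<m<n$ | $-\frac{(n-m)!}{32}U_{g-1,m+1}(b_I,0)$ | $4g-7+m$ |
| $\lvert I\rvert=n$ | $U_{g,n}(b)$ | $4g-4+n$ |

*In particular, for every $g\ge3$ the scaled limit of the hard-edge component is a bosonic volume:*

$$\lambda^{4g-7}N^\varnothing_{g,n}(b)\to\frac{n!\,V^{WP}_{g-1,1}(0)}{2^{8g-9}\,\pi^{2g-3}}>0.\tag{1.5}$$

Finally, for $\nu\ge0$ let $M_\nu$ be (1.3) with $P_{even}$ replaced by $P_{even}^\nu$. This multiplies the irrelevant terms by $\nu$. The DSSYK model has $\nu=1$.

**Result 3.** *If $0\le\nu<1$, then for all $(g,n)$ and all parities*

$$\lambda^{2g-2}N_{g,n}[M_\nu](b)\to4^{1-g}V^{SWP}_{g,n}(2L).$$

*If $\nu>1$, then $N^\varnothing_{g,n}[M_\nu]$ grows exponentially in $1/\lambda$ for every $g\ge2$.*

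Section 2 sets up the main tool, an explicit form of the Chekhov–Norbury decomposition [14]. Section 3 proves Result 1, and Section 4 proves Results 2 and 3. The appendices contain the supporting derivations and sample calculations.

## 2 Discrete volumes from a pair of spectral edges

### 2.1 Volumes of a single edge

Let $f(u)=c\,u^{2\delta}(1+a_1u^2+a_2u^4+\cdots)$, with $\delta=0$ for a hard edge and $\delta=1$ for a soft edge. Topological recursion on $x=u^2/2$, $y=f(u)/u$ reads

$$W_{g,n}(u,u_K)=\Pr\Big[\frac1{2f(u)}\Big(W_{g-1,n+1}(u,u,u_K)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=K}}W_{g_1,|I|+1}(u,u_I)\,W_{g_2,|J|+1}(u,u_J)\Big)\Big].\tag{2.1}$$

Here $K=\{2,\dots,n\}$, and $\Pr$ keeps the negative powers of $u$. The unstable terms are to be read as

$$W_{0,1}=0,\qquad W_{0,2}(u,u_j)=\sum_{k\ge0}(2k+1)\frac{u^{2k}}{u_j^{2k+2}},\qquad W_{0,2}(u,u)=\frac1{4u^2}.$$

The volume $V_{g,n}[f](b)$ is obtained by the inverse Laplace transform $u_i^{-2k-2}\mapsto b_i^{2k}/(2k+1)!$.

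Induction in (2.1) gives $W_{g,n}[\gamma f(t\,\cdot)](u)=\gamma^{-\chi}t^{2g-2+2n}W_{g,n}[f](tu)$. Therefore

$$V_{g,n}[\gamma f(t\,\cdot)](b)=\gamma^{-\chi}\,t^{2g-2}\,V_{g,n}[f](b/t).\tag{2.2}$$

It follows that $c^{\chi}V_{g,n}[f]$ is a homogeneous rational polynomial in the $b_i^2$ and the $a_m$. With $\deg a_m=2m$,

$$\deg\big(c^\chi V_{g,n}[f]\big)=2g-2+2\delta\chi.\tag{2.3}$$

At a hard edge this forces $V_{0,n}=0$. If also $c=1$, then (2.1) gives $V_{1,n}=(n-1)!/8$.

We need three series:

$$f_\xi=\exp\Big[-\sum_{m\geq1}\frac{\xi_q(2m)}m(-4u^2)^m\Big],\qquad f_{odd}=\exp\Big[-\sum_{m\geq1}\frac{\zeta^{odd}_q(2m)}m(4u^2)^m\Big],$$

$$f_B=u^2\exp\Big[-\sum_{m\geq1}\frac{\zeta_{-q}(2m)}m(4u^2)^m\Big].$$

The volumes of the introduction are

$$V^{qSWP}=V[f_\xi],\quad \hat V=V[f_{odd}],\quad V^B=V[f_B],\quad V^{SWP}=V[\cos\pi u],\quad V^{WP}=V\big[\tfrac{u\sin2\pi u}{2\pi}\big].$$

The first curve is that of the hard-edge density of [1], with $E=-u^2$. We take it as the all-genus definition of $V^{qSWP}$. It reproduces every volume listed in [1], apart from their sign $(-1)^n$, which we drop (Appendix D). For $\hat V$, equation (2.1) is the Laplace transform of the recursion of [11].

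We use the length unit of [1] throughout. The disk series printed in [11] corresponds to $f_{odd}(2u)$, which differs only by the rescaling (2.2).

### 2.2 Gluing the two edges

For the curve (1.1), put $f_\varepsilon(u)=F(\varepsilon e^{-u})$ with $\varepsilon=\pm$.

Consider connected graphs $G$ with $n$ labelled legs. We call their internal edges *links*, and loops are allowed. Each vertex $v$ has a sign $\varepsilon_v$, a genus $g_v$ and a valence $n_v$. We require $\chi_v=2g_v-2+n_v>0$ and $\sum_v\chi_v=\chi$. Leg $i$ has length $b_i$ and ends at the vertex $v(i)$. Each link $e$ carries a length variable $\ell_e$. Then

$$N_{g,n}[F](b)=\sum_G\frac{\prod_i\varepsilon_{v(i)}^{\,b_i}}{|{\rm Aut}\,G|}\ {\rm Reg}\Big[\prod_e\ell_e\prod_vV_{g_v,n_v}[f_{\varepsilon_v}]\Big].\tag{2.4}$$

Each volume is evaluated on the lengths meeting its vertex. For a link joining signs $\varepsilon$ and $\varepsilon'$, the linear map ${\rm Reg}$ is a zeta-regularized sum over its length:

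$$\ell^{2k+1}\mapsto\zeta^{\varepsilon\varepsilon'}(-2k-1),\qquad \zeta^+(t)=\zeta(t),\qquad\zeta^-(t)=(2^{1-t}-1)\zeta(t).$$

In particular, $\zeta^+(-1)=-\frac1{12}$ and $\zeta^-(-1)=-\frac14$.

Formula (2.4) is a form of the decomposition in [14]; see [15] for the Gaussian case. Since our arguments depend on the exact link weights, we prove it in Appendix B.

If $G$ has $\Lambda$ links, then $\sum_v n_v=n+2\Lambda$. Hence

$$\sum_v(2g_v-2)=2g-2-2\Lambda.\tag{2.5}$$

### 2.3 The edges of the $\mathcal N=1$ DSSYK measure

Put $p=-q$ and $S=\sinh(u/2)$. We have

$$(1\pm p^ke^{u})(1\pm p^ke^{-u})=(1\pm p^k)^2\pm4p^kS^2 .$$

Taking logarithms of the products in (1.3) gives

$$M(e^{-u})=(1+S^2)f_\xi(S),\qquad P_{odd}(e^{-u})=f_{odd}(S),\qquad M(-e^{-u})=-\vartheta^2f_B(S).\tag{2.6}$$

The constant in the last formula comes from Gauss's identity,

$$\prod_{k\ge1}\frac{1-p^k}{1+p^k}=\sum_{k\in\mathbb Z}(-p)^{k^2}=\vartheta.\tag{2.7}$$

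Replacing $S$ by $u/2$ and $1+S^2$ by $1$ in (2.6) changes each $a_m$ only by terms of degree at most $2m-2$. By (2.3), this replacement extracts the top-degree part of each edge volume. The remainder is lower by at least two degrees.

Appendix C shows that a monomial of degree $d$ is $O(\lambda^{-d})$ in the scaled limit. It also shows that, coefficient by coefficient,

$$f_\xi(\lambda u),\ f_{odd}(\lambda u)\to\cos\pi u,\qquad \lambda^{-2}f_B(\lambda u)\to\frac{u\sin\pi u}{\pi},\qquad\lambda\vartheta^2\to\pi.\tag{2.8}$$

As in [10], we count degrees by treating the $q$-series as independent symbols. Every degree in Results 1 and 2 is also an exact growth exponent in $1/\lambda$, so no relation among the series can lower it.

## 3 Discrete super Weil–Petersson volumes from $\mathcal N=1$ DSSYK

### 3.1 Top-degree part and the $q\to1$ limit

Let $F$ be $M(z^2)$ or $P_{odd}(z^2)$. Since $F$ is even, the two edges have the same expansion. By (2.6) it is

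$$f_\pm(u)=\cosh^2u\;f_\xi(\sinh u)\qquad\text{or}\qquad f_\pm(u)=f_{odd}(\sinh u).$$

Both edges are hard, with $c=1$. Formula (2.4) therefore exhibits $N_{g,n}$ as a quasi-polynomial over the stated ring.

Reversing all the signs $\varepsilon_v$ multiplies a term by $(-1)^{\sum b_i}$, so $N_{g,n}$ vanishes for odd total length. It also vanishes for $g=0$, because hard vertices of genus zero have weight zero.

By (2.3) and (2.5), a graph with $\Lambda$ links has degree at most $2g-2-2\Lambda$. Only the two graphs without links reach degree $2g-2$. For even total length, each has top-degree part $V_{g,n}[f_\xi]$ or $V_{g,n}[f_{odd}]$. This proves the first half of (1.4), and (2.8) gives the second.

The limit is nonzero for $g\ge1$. Indeed, $1/\cos\pi u$ has positive coefficients in $u^2$, so no cancellation can occur in (2.1). The degree is therefore exactly $2g-2$.

For example, for even $b$,

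$$N_{2,1}[M(z^2)](b)=\frac3{128}\big(b^2-24\xi_q(2)\big)-\frac{11}{64}.$$

### 3.2 A discrete Stanford–Witten recursion

Expand $1/F$ on the unit circle and define

$$\frac1{F(z)}=\sum_{\ell\in\mathbb Z}h(\ell)z^\ell,\qquad H(\beta,b)=h(\beta-b)-h(\beta+b).\tag{3.1}$$

We claim that, for $\chi\ge2$,

$$\begin{aligned}b_1N_{g,n}(b_1,b_K)={}&\frac12\sum_{j\in K}\sum_{\beta\ge1}\beta\,\big[H(\beta,b_1+b_j)+H(\beta,b_1-b_j)\big]N_{g,n-1}(\beta,b_{K\setminus j})\\&+\frac12\sum_{\beta,\beta'\ge1}\beta\beta'H(\beta+\beta',b_1)\Big[N_{g-1,n+1}(\beta,\beta',b_K)\\&\qquad\qquad+\sum^{\rm stable}_{\substack{g_1+g_2=g\\ I\sqcup J=K}}N_{g_1,|I|+1}(\beta,b_I)\,N_{g_2,|J|+1}(\beta',b_J)\Big].\end{aligned}\tag{3.2}$$

The initial values are $N_{0,3}=0$ and $N_{1,1}(b)=\frac18(1+(-1)^b)$. This has the form of the Stanford–Witten recursion, with sums in place of integrals.

The function $h$ is even and vanishes at odd arguments. Appendix D shows that for $F=P_{odd}(z^2)$,

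$$h(2\ell)=\frac1{\psi(q)^2}\sum_{k\ge0}(-1)^kq^{k(k+1)+(2k+1)|\ell|},\qquad\psi(q)=\sum_{k\ge0}q^{k(k+1)/2},\tag{3.3}$$

and for $F=M(z^2)$,

$$h(2\ell)=\frac{4(-1)^\ell}{\vartheta^2}\Big[-\frac{|\ell|}2+\sum_{k\ge1}\frac{(-1)^kp^{k(k+1)/2+k|\ell|}}{1-p^k}\Big].\tag{3.4}$$

In the first case the sums in (3.2) converge absolutely. In the second, $F$ vanishes at $z=\pm i$, and (3.1) and (3.2) are Abel sums: replace $h(\ell)$ by $t^{|\ell|}h(\ell)$ and let $t\uparrow1$.

To prove (3.2), we adapt the contour argument of [9] to hard edges. For $b\in\mathbb Z$ define

$$\langle A\rangle(b)=\sum_{\varepsilon=\pm}\varepsilon^b\mathop{\rm Res}_{u=0}e^{bu}A(\varepsilon e^{-u})\,du .$$

This bracket has three properties.

1. It satisfies $\langle z^\ell A\rangle(b)=\langle A\rangle(b-\ell)$.
2. It is odd in $b$ when $A(1/z)=A(z)$.
3. If $A$ is rational with poles only at $\pm1$, then for $b\ge1$ it is the Taylor coefficient of $z^b$ in $A$. This follows from the residue theorem applied to $z^{-b-1}A\,dz$.

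If $A$ satisfies the hypotheses of both 2 and 3, then for every integer $b$,

$$\langle A/F\rangle(b)=\sum_{\ell\in\mathbb Z} h(\ell)\langle A\rangle(b-\ell)=\sum_{\beta\ge1}H(\beta,b)\,[z^\beta]A .\tag{3.5}$$

In the Abel-summed case, apply this at $t<1$. The regularized function tends to $1/F$ uniformly near $\pm1$ (Appendix D), so the residues converge.

Now use the form (A.2) of topological recursion. Its $z_1^{b_1}$ coefficient is $\frac12\langle A/F\rangle(b_1)$, where $A$ is the expression in parentheses there. Applying (3.5) to the stable terms gives the double sum in (3.2).

In the remaining terms, the coefficient of $b_jz_j^{b_j}$ in $2\mathcal W_{0,2}(z,z_j)$ is $z^{b_j}+z^{-b_j}$. By property 1 this shifts $b_1$ by $\pm b_j$, and (3.5) gives the first line of (3.2). This completes the proof of Result 1.

### 3.3 Positivity and a matrix integral for Do and Norbury's volumes

Let $F=P_{odd}(z^2)$. We show that **$N_{g,n}(b)>0$ whenever $g\ge1$ and $\sum b_i$ is even.**

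Each factor of $1/P_{odd}(w)$ generates a probability distribution on $\mathbb Z$ proportional to $q^{k|\ell|}$. These distributions are symmetric and decrease with $|\ell|$. Convolution preserves both properties, because

$$(h_1*h_2)(\ell)-(h_1*h_2)(\ell+1)=\sum_{j\ge0}\big[h_1(j)-h_1(j+1)\big]\big[h_2(\ell-j)-h_2(\ell+1+j)\big].$$

Hence $H(\beta,b)\ge0$ for $\beta,b\ge0$. Also $H(b,b)=h(0)-h(2b)>0$ for $b\geq1$, since $1/F$ is positive on the unit circle.

By symmetry we may take $b_1$ to be the largest length. Every term in (3.2) is then nonnegative by induction. If $n\ge2$, the term with $j=2$ and $\beta=b_1+b_2$ is positive. If $n=1$, the terms with $\beta+\beta'=b_1$ are positive. This proves the claim.

These volumes are also matrix correlators. The triple product identity gives $F=F_0\sum_{k\in\mathbb Z}(-1)^kq^{k^2}z^{2k}$, with $F_0$ fixed by $F(1)=1$. Take $d\times d$ Hermitian matrices $X$ with spectrum in $[-2,2]$ and weight $e^{-d\,{\rm Tr}\,\mathcal V(X)}$, where

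$$\mathcal V(x)=2\sum_{k\ge1}\frac{(-1)^{k+1}}k\,q^{k^2}\,T_{2k}(x/2)$$

and the $T_k$ are Chebyshev polynomials.

Let $d\mu=F(e^{i\alpha})\,d\alpha/(\pi F_0)$. The expansion

$$\log|2\cos\alpha-2\cos\alpha'|=-\sum_{k\geq1}\frac2k\cos k\alpha\cos k\alpha'$$

gives $\mathcal V(x)=2\int\log|x-x'|\,d\mu(x')$ on the whole interval. So $\mu$ is the equilibrium measure.

The potential is analytic and $F>0$ on the circle. For such a one-cut ensemble, the connected correlators have an all-orders $1/d$ expansion [16], given by topological recursion with hard edges [14, 17]. The leading resolvent differential is $-F\,dz/(F_0z)$, up to a term analytic in $x$. Consequently, the order $d^{-\chi}$ term of

$$\Big\langle\prod_{i=1}^n\frac2{b_i}{\rm Tr}\,T_{b_i}(X/2)\Big\rangle_{\rm conn}\qquad\text{is}\qquad(-1)^n\Big(\frac{F_0}{d}\Big)^{\chi}N_{g,n}[F](b).\tag{3.6}$$

### 3.4 Ramond punctures

Do and Norbury also define volumes $\hat V^{(2r)}_{g,n}$ with $2r$ Ramond punctures [11]. These obey the same recursion, with the additional initial value $\hat V^{(2)}_{0,1}=1$. Grouping terms with equal $g+r$ shows that the sums

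$$\sum_{r=0}^g\frac{s^{2r}}{(2r)!}\hat V^{(2r)}_{g-r,n}$$

are the volumes produced by (2.1) with $W_{0,2}(u,u)=(1+4s^2)/(4u^2)$.

Accordingly, solve (3.2) with $N_{1,1}=\frac18(1+4s^2)(1+(-1)^b)$, and write the solution as $\sum_r\frac{s^{2r}}{(2r)!}N^{(2r)}_{g-r,n}$. Equation (2.2) is unaffected, and Appendix B proves (2.4) in this setting too. The argument of Section 3.1 then gives, for $F=P_{odd}(z^2)$ and even total length,

$$N^{(2r)}_{g,n}(b)=2\hat V^{(2r)}_{g,n}(b)+(\text{degree}\le2g+2r-4).$$

By Theorem 2 of [11], $\lambda^{2g-2+2r}\hat V^{(2r)}_{g,n}$ tends to the super volume with $2r$ Ramond punctures. Hence $\lambda^{2g-2+2r}N^{(2r)}_{g,n}$ tends to twice that volume. The same statements hold for $M(z^2)$, with $\zeta_q^{odd}(2m)$ replaced by $(-1)^m\xi_q(2m)$.

## 4 The role of the soft edge of $\mathcal N=1$ DSSYK

### 4.1 The degree of the exponential

We now take $F=M(z)$, which has a hard edge at $z=1$ and a soft edge at $z=-1$. The exponential found in Section 3.4 of [1] can be summed using (2.7):

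$$\exp\Big[\sum_{m\ge1}\frac{(-4)^m}m\zeta_{-q}(2m)\Big]=\prod_{k\ge1}\Big(1+\frac{4p^k}{(1-p^k)^2}\Big)^{-1}=\vartheta^2 .$$

The series on the left converges for small $q$, and the product continues it to $0<q<1$. The function $\vartheta^2$ is a modular form of weight one and grows like $\pi/\lambda$. This is why we give it degree one.

Equations (2.4) and (2.6) now show that each $N^I_{g,n}$ lies in the ring stated in Result 2. It is the sum over those graphs in which exactly the legs in $I$ end on soft vertices. For instance,

$$N_{1,1}[M](b)=\frac18-(-1)^b\,\frac{2b^2+12\zeta_{-q}(2)-5}{24\,\vartheta^2}.$$

This agrees with the $\omega_{1,1}$ of [1], up to normalization and $z\to-z$. Its two components have degrees $0$ and $1$.

### 4.2 Top-degree parts and the obstruction at genus three

By (2.2), (2.3) and (2.6), the two kinds of vertex have the following top-degree parts.

- A hard vertex gives $4^{1-g_v}V^{qSWP}_{g_v,n_v}(2b)$, of degree $2g_v-2$.
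- A soft vertex gives $U_{g_v,n_v}(b)$, of degree $2g_v-2+\chi_v$.

Let $\chi_h$ and $\chi_s$ be the sums of $\chi_v$ over the hard and the soft vertices, so that $\chi_h+\chi_s=\chi$. By (2.5),

$$\deg G\le2g-2-2\Lambda+\chi_s=4g-4+n-2\Lambda-\chi_h .\tag{4.1}$$

Put $m=|I|$. If $m=n$, the bound is maximal only for a single soft vertex without links. This gives the last row of the table.

Suppose that $m<n$ and that $G$ contains a soft vertex. Since $G$ is connected, some link joins a hard vertex to a soft one. The hard vertices carry $n-m$ legs and at least one end of a link, and each has genus at least one. Thus

$$\Lambda\ge1,\qquad\chi_h\ge n-m+1,\qquad\deg G\le4g-7+m.\tag{4.2}$$

Equality forces exactly one link. That link joins a hard vertex of type $(1,n-m+1)$ to a soft vertex of type $(g-1,m+1)$.

This graph has no automorphisms, and its hard vertex contributes $(n-m)!/8$. Powers of the link length are replaced by numbers, so the top-degree part comes from setting that length to zero in $U$. The link then contributes $\zeta^-(-1)=-\frac14$, giving

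$$-\frac{(n-m)!}{32}\,U_{g-1,m+1}(b_I,0).$$

If $0<m<n$, every graph has both kinds of vertex, which proves the third row. Its entry is zero when $g=0$ or $g=m=1$, and in those cases no graph contributes. In the first case there can be no hard vertex. In the second, (4.2) leaves $\chi_s\le0$.

If $m=0$, there are also graphs with only hard vertices. As in Section 3.1, their sum has top-degree part $4^{1-g}V^{qSWP}_{g,n}(2b)$, of degree $2g-2$. The difference between the two competing degrees is

$$(4g-7)-(2g-2)=2g-5 .$$

It is negative for $g\le2$ and positive for $g\ge3$. This proves the first two rows.

Finally, (2.2) and (2.8) give

$$\lambda^{4g-4+n}U_{g,n}(b)\to(-4\pi)^{-\chi}\,16^{1-g}\,V^{WP}_{g,n}(4L).$$

The coefficients of $V^{WP}_{g,n}$ are positive [3]. So the stated degrees are attained and (1.5) follows. This proves Result 2.

The first failure is explicit. Since $V^{WP}_{2,1}(0)=29\pi^8/192$,

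$$N^\varnothing_{3,1}(b)\sim\frac{29\pi^5}{3\cdot2^{21}}\,\lambda^{-5},$$

whereas the super volume enters only at order $\lambda^{-4}$.

No nonzero $q$-independent combination of parity sectors avoids the problem for $g\ge3$. Every $N^I$ then has degree greater than $2g-2$, and different values of $|I|$ give different degrees. Among sets of equal size, only the limit of $N^I$ contains the monomial $\prod_{i\in I}L_i^2$. The leading terms therefore cannot cancel.

### 4.3 What the irrelevant terms do

For $M_\nu$, the computation of Section 2.3 goes through with all even-$k$ terms multiplied by $\nu$. At the hard edge, the limit (2.8) is unchanged. At the soft edge, the limit of $\lambda^{-2}f_B(\lambda u)$ becomes

$$f_\nu(u)=u^2\Big(\frac{\sin\pi u}{\pi u}\Big)^\nu ,$$

and the prefactor $\vartheta^2$ becomes

$$C_\nu=\vartheta^2P_{even}(-1)^{\nu-1},\qquad P_{even}(-1)\sim\frac{2\pi}\lambda\,e^{-\pi^2/(4\lambda)} .\tag{4.3}$$

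The asymptotic formula is derived in Appendix C. Each graph equals $C_\nu^{-\chi_s}$ times a quantity bounded by a power of $1/\lambda$.

If $\nu<1$, then $C_\nu$ is exponentially large. Every graph with a soft vertex is exponentially small. The remaining graphs have no parity dependence, and the argument of Section 3.1 gives the limit in Result 3.

If $\nu>1$, then $C_\nu$ is exponentially small. Let $g\geq2$. By (4.2), the largest power of $C_\nu^{-1}$ in $N^\varnothing_{g,n}$ is at most $2g-3$. Among the graphs with this power, the one-link graph of Section 4.2 has the highest degree in the remaining variables. The coefficient of $C_\nu^{3-2g}$ is therefore asymptotic to

$$\frac{n!}{32}\,4^{2-g}\,V_{g-1,1}[f_\nu](0)\,\lambda^{10-6g}.$$

All coefficients of $u^2/f_\nu$, as a series in $u^2$, are positive. So (2.1) gives $V_{g-1,1}[f_\nu](0)>0$, and

$$\lambda\log N^\varnothing_{g,n}[M_\nu]\to\frac{\pi^2}4(\nu-1)(2g-3).$$

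This proves Result 3.

## 5 Discussion and conclusion

Both known $q$-deformations of the $\mathcal N=1$ super Weil–Petersson volumes are top-degree parts of discrete volumes, at every genus. For the volumes of [1], the full DSSYK measure can be kept exactly. Only the choice of $x$ has to change.

With $x$ linear in the energy, the degree is well defined but the soft edge takes over at genus three. The terms $\xi_q^{even}$ control this effect. They disappear from the hard-edge limit, yet they set the relative weight of the two edges through (4.3). At their DSSYK strength they exactly cancel the exponential suppression of the soft edge. At any smaller strength, the super volumes are recovered at all genera.

Two limitations should be noted. First, the curves $M(z)$ and $M(z^2)$ have the same disk measure but different cylinder amplitudes. We do not claim that either computes connected correlators of the microscopic SYK model. Second, the density of $M(z^2)$ vanishes at $x=0$, so the matrix integral argument of Section 3.3 does not apply to it. Its volumes are defined by the spectral curve, or equivalently by (3.2).

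All limits here are taken at fixed genus. It remains open whether the soft edge decouples non-perturbatively, and whether the positive numbers of Section 3.3 count lattice points in some moduli space.

## Appendix A Topological recursion in edge coordinates

We use the sign convention of [1]. With $\omega_{0,1}=y\,dx$,

$$\omega_{g,n}=-\sum_{\pm}\mathop{\rm Res}_{z=\pm1}\frac{\int_{1/z}^z\omega_{0,2}(z_1,\cdot)}{2[\omega_{0,1}(z)-\omega_{0,1}(1/z)]}\Big[\omega_{g-1,n+1}(z,\tfrac1z,z_K)+{\sum}'\omega_{g_1,|I|+1}(z,z_I)\,\omega_{g_2,|J|+1}(\tfrac1z,z_J)\Big].$$

The prime omits terms containing $\omega_{0,1}$. Write $\omega_{g,n}=\mathcal W_{g,n}\prod_i dz_i/z_i$, and introduce the basis (compare [8, 13])

$$\phi_{\varepsilon,k}(z)=\frac1{(2k+1)!}\sum_{b\ge1}\varepsilon^bb^{2k+1}z^b .$$

These rational functions are invariant under $z\to1/z$ and have their only pole at $\varepsilon$. The standard expansion of the polylogarithm gives

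$$\phi_{\varepsilon',k}(\varepsilon e^{-u})=\frac{\delta_{\varepsilon\varepsilon'}}{u^{2k+2}}+\sum_{j\ge0}(2j+1)\,c^{\varepsilon\varepsilon'}_{jk}u^{2j},\qquad c^{\varepsilon\varepsilon'}_{jk}=\frac{\zeta^{\varepsilon\varepsilon'}(-2j-2k-1)}{(2j+1)!\,(2k+1)!}.\tag{A.1}$$

Odd powers are absent because $\zeta$ vanishes at the negative even integers.

At $z=\varepsilon e^{-u}$, the ingredients of the recursion are

$$\int_{1/z}^z\omega_{0,2}(z_1,\cdot)=-2\sum_{k\geq0}\phi_{\varepsilon,k}(z_1)\,u^{2k+1}\frac{dz_1}{z_1},$$

$$\omega_{0,1}(z)-\omega_{0,1}(1/z)=-2f_\varepsilon\,du,\qquad\omega_{0,2}(z,1/z)=-\frac{du^2}{4\sinh^2u}.$$

Let $\Pr_\varepsilon$ send $u^{-2k-2}$ to $\phi_{\varepsilon,k}(z_1)$ and regular terms to zero. The recursion becomes

$$\mathcal W_{g,n}=\sum_\varepsilon{\Pr}_\varepsilon\Big[\frac1{2f_\varepsilon(u)}\Big(\mathcal W_{g-1,n+1}(z,z,z_K)+{\sum}'\mathcal W_{g_1,|I|+1}(z,z_I)\,\mathcal W_{g_2,|J|+1}(z,z_J)\Big)\Big],\tag{A.2}$$

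with the conventions

$$\mathcal W_{0,2}(z,z_j)=\sum_{k\geq0}(2k+1)u^{2k}\phi_{\varepsilon,k}(z_j),\qquad\mathcal W_{0,2}(z,z)=\frac1{4\sinh^2u}.$$

Here we kept only the part of $zz_j/(z-z_j)^2$ that is even in $u$. The odd part cancels when it multiplies a stable correlator. For $(g,n)=(0,3)$, the product of two odd parts is $O(u^2)$. It does not contribute, because $1/f_\varepsilon$ has at most a double pole.

## Appendix B Derivation of the gluing formula

We use the conjugation argument familiar from Airy structures [18].

**The global equations.** Replace each $\phi_{\varepsilon,k}(z_i)$ in $\mathcal W_{g,n}$ by a variable $t_{\varepsilon,k}$, and call the result $\Phi_{g,n}$. Put $Z=\exp\sum_{\chi>0}\hbar^\chi\Phi_{g,n}/n!$. With $\partial_{\varepsilon,k}=\partial/\partial t_{\varepsilon,k}$, define

$$A_\varepsilon=\sum_j(2j+1)u^{2j}t_{\varepsilon,j},\qquad D_\varepsilon=\sum_k\frac{\partial_{\varepsilon,k}}{u^{2k+2}},\qquad R_\varepsilon=\sum_{j,k,\varepsilon'}(2j+1)u^{2j}c^{\varepsilon\varepsilon'}_{jk}\partial_{\varepsilon',k}.$$

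By (A.1), symmetric correlators satisfy (A.2) exactly when

$$D_\varepsilon Z=\hbar\Pr\Big[\frac1{2f_\varepsilon}\Big({:}(A_\varepsilon+D_\varepsilon+R_\varepsilon)^2{:}+\frac1{4\sinh^2u}\Big)\Big]Z .\tag{B.1}$$

The colons place derivatives on the right.

**The local equations.** In the same way, the generating function $Z_\varepsilon$ of the single-edge recursion (2.1) satisfies

$$D_\varepsilon Z_\varepsilon=\hbar\Pr\Big[\frac1{2f_\varepsilon}\Big({:}(A_\varepsilon+D_\varepsilon)^2{:}+\frac1{4u^2}\Big)\Big]Z_\varepsilon .\tag{B.2}$$

This uses the symmetry of the single-edge correlators. At a soft edge that is standard [4]. The hard case is justified below.

**Conjugation.** Let $\Delta=\frac12\sum c^{\varepsilon\varepsilon'}_{jk}\partial_{\varepsilon,j}\partial_{\varepsilon',k}$. Conjugation by $e^\Delta$ fixes $D_\varepsilon$ and sends $A_\varepsilon$ to $A_\varepsilon+R_\varepsilon$. Restoring the normal order produces the extra term

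$$[R_\varepsilon,A_\varepsilon]=-\tfrac1{12}+O(u^2).$$

On the other hand,

$$\frac1{4\sinh^2u}=\frac1{4u^2}-\frac1{12}+O(u^2),$$

and terms of order $u^2$ do not survive $\Pr$. Hence $e^\Delta(Z_+Z_-)$ satisfies (B.1). It is well defined, because each order in $\hbar$ is a polynomial in the $t$'s.

The solution of (A.2) is unique, so $Z=e^\Delta(Z_+Z_-)$ up to a $t$-independent factor. Wick's theorem writes its logarithm as a sum over connected graphs. A link pairs the monomials $\ell^{2j}/(2j+1)!$ and $\ell^{2k}/(2k+1)!$ with weight $c^{\varepsilon\varepsilon'}_{jk}$. This is exactly the rule ${\rm Reg}$, which proves (2.4).

**Hard edges and Ramond punctures.** Replace $1/(4u^2)$ in (B.2) by $(1+4s^2)/(4u^2)$. For $f_\varepsilon=1$, these are the Virasoro constraints of the generalized Brézin–Gross–Witten tau function. That function solves them for every $s$ [19]; see also [20] for $s=0$.

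For a hard edge with $f_\varepsilon(0)=1$, we may multiply the equation by $f_\varepsilon$ before taking $\Pr$. It then reads

$$\Pr\Big[f_\varepsilon D_\varepsilon-\frac\hbar2\Big(2A_\varepsilon D_\varepsilon+D_\varepsilon^2+\frac{1+4s^2}{4u^2}\Big)\Big]Z_\varepsilon=0 .$$

This follows from the case $f_\varepsilon=1$ by the shift $A_\varepsilon\to A_\varepsilon-(f_\varepsilon-1)/\hbar$. The shift affects only the $t_{\varepsilon,k}$ with $k\ge1$. It is finite at each $(g,n)$, because genus-$g$ monomials have $\sum k_i=g-1$. Thus a symmetric solution exists.

When both edges are hard, the regular terms of $(1+4s^2)/(4\sinh^2u)$ do not survive $\Pr$. The conjugation argument therefore proves (2.4) for every $s$.

## Appendix C Properties of the $q$-series as $q\to1$

Up to sign, every term in our $q$-zeta series is either $(2\sinh\frac{k\lambda}2)^{-2m}$ or $(2\cosh\frac{k\lambda}2)^{-2m}$.

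After multiplication by $\lambda^{2m}$, a term of the first kind is bounded by $k^{-2m}$ and tends to it. Terms of the second kind sum to at most $\sum_{k\geq1}e^{-k\lambda}\le1/\lambda$. Dominated convergence gives the limits also found in [1]:

$$\lambda^{2m}\zeta_q^{odd}(2m),\ \ (-\lambda^2)^m\xi_q(2m)\ \to\ \sum_{k\ \rm odd}k^{-2m},\qquad\lambda^{2m}\zeta_{-q}(2m)\to\sum_{k\ \rm even}k^{-2m}.$$

The product formulas for the cosine and the sine now give the first two limits in (2.8).

Poisson summation gives $\vartheta\sim\sqrt{\pi/\lambda}$. Combined with Gauss's identity, it also gives

$$P_{even}(-1)^{1/2}=\sum_{k\in\mathbb Z}(-1)^kq^{2k^2}=\sqrt{\frac\pi{2\lambda}}\sum_{k\in\mathbb Z}e^{-\pi^2(k+1/2)^2/(2\lambda)} .$$

The terms $k=0$ and $k=-1$ dominate, which proves (4.3).

## Appendix D Kernels and sample calculations

### D.1 The kernels

Put $w=z^2$ and let $\ell\ge0$. We compute the coefficient of $w^{-\ell}$ by shrinking the contour towards $w=0$. In both cases, quasi-periodicity makes the integrand decay faster than any power on circles that pass between the poles.

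For $P_{odd}$, the product formula gives

$$P_{odd}(q^{2k}w)=(-1)^kq^{-k^2}w^{-k}P_{odd}(w).$$

The residue of $dw/(wP_{odd})$ at $w=q$ is $(q;q^2)_\infty^2/(q^2;q^2)_\infty^2=\psi(q)^{-2}$. The residue at $w=q^{2k+1}$ is therefore $(-1)^kq^{k(k+1)}\psi(q)^{-2}$. Multiplying by $w^\ell$ and summing gives (3.3).

For $M$, write $M=\frac12(1+w)\,Y(w)$. Then

$$Y(p^kw)=p^{-k(k+1)/2}w^{-k}Y(w),\qquad wY'(w)\big|_{w=-1}=\tfrac12\vartheta^2 .$$

For $k\geq1$, the residue of $dw/(wM)$ at $w=-p^k$ is therefore

$$\frac{4(-1)^kp^{k(k+1)/2}}{\vartheta^2(1-p^k)} .$$

The difference $1/M-4\vartheta^{-2}w/(1+w)^2$ is invariant under $w\to1/w$ and holomorphic near the unit circle. Its Laurent coefficients give the sum over $k$ in (3.4).

The subtracted term accounts for $-|\ell|/2$, since

$$\sum_{\ell\in\mathbb Z}(-1)^{\ell+1}\frac{|\ell|}2\,t^{|\ell|}w^\ell=\frac12\Big[\frac{tw}{(1+tw)^2}+\frac{t/w}{(1+t/w)^2}\Big]\longrightarrow\frac w{(1+w)^2}$$

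as $t\uparrow1$. These rational functions converge uniformly near $w=1$.

### D.2 Low genus

For a hard edge with $1/f=1+c_1u^2+c_2u^4+\cdots$, the recursion (2.1) gives

$$V_{2,1}=\frac3{256}(b^2+6c_1),\qquad V_{2,2}=\frac9{256}(b_1^2+b_2^2+8c_1),$$

$$V_{3,1}=\frac{15b^4}{8192}+\frac{63c_1b^2+153c_1^2+225c_2}{1024}.$$

For $f_\xi$ we have $c_1=-4\xi_q(2)$ and $c_2=8(\xi_q(2)^2+\xi_q(4))$. These formulas then reproduce the volumes of [1], up to $(-1)^n$.

For two identical hard edges and even total length, (2.4) gives

$$N_{1,n}=\frac{(n-1)!}4,\qquad N_{2,1}=\frac{3(b^2+6c_1)-4}{128},\qquad N_{2,2}=\frac{9(b_1^2+b_2^2+8c_1)-11-(-1)^{b_1}}{128}.$$

Here $c_1=4\zeta_q^{odd}(2)$ for $P_{odd}(z^2)$, and $c_1=-4\xi_q(2)-1$ for $M(z^2)$.

There is an independent check at $q=0$, where the matrix integral of Section 3.3 is the Legendre ensemble studied in [14]. Its three-term recurrence coefficients $4k^2/(4k^2-1)$ give exactly

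$$\big\langle\tfrac12{\rm Tr}(X^2-2)\big\rangle=-\frac d{4d^2-1},\qquad\big\langle({\rm Tr}X)^2\big\rangle_{\rm conn}=\frac{4d^2}{4d^2-1}.$$

By (3.6), $N_{g,1}(2)=N_{g,2}(1,1)=4^{-g}$. The formulas above agree with this for $g=1,2$ when $c_1=0$.

## References

1. W. Ahmed, J. Naskar and K. Saraswat, *$q$-deformed Weil–Petersson volumes from the spectral edge of DSSYK and supersymmetric extensions*, arXiv:2610.13899.
2. P. Saad, S. Shenker and D. Stanford, *JT gravity as a matrix integral*, arXiv:1903.11115.
3. M. Mirzakhani, *Simple geodesics and Weil–Petersson volumes of moduli spaces of bordered Riemann surfaces*, Invent. Math. 167 (2007) 179.
4. B. Eynard and N. Orantin, *Invariants of algebraic curves and topological expansion*, arXiv:math-ph/0702045; *Weil–Petersson volume of moduli spaces, Mirzakhani's recursion and matrix models*, arXiv:0705.3600.
5. D. Stanford and E. Witten, *JT gravity and the ensembles of random matrix theory*, arXiv:1907.03363.
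6. P. Norbury, *Enumerative geometry via the moduli space of super Riemann surfaces*, arXiv:2005.04378.
7. K. Okuyama, *Discrete analogue of the Weil–Petersson volume in double scaled SYK*, arXiv:2306.15981.
8. P. Norbury and N. Scott, *Polynomials representing Eynard–Orantin invariants*, Q. J. Math. 64 (2013) 515.
9. A. Giacchetto, P. Maity and E. Mazenc, *Matrix correlators as discrete volumes of moduli space I*, arXiv:2510.17728.
10. N. Do and P. Norbury, *From double-scaled SYK correlators to Weil–Petersson volumes*, arXiv:2511.21421.
11. N. Do and P. Norbury, *A $q$-analogue of Mirzakhani's recursion for Weil–Petersson volumes*, arXiv:2510.12431.
12. M. Berkooz, N. Brukner, V. Narovlansky and A. Raz, *The double scaled limit of super-symmetric SYK models*, arXiv:2003.04405.
13. W. Ahmed and J. Naskar, *A discrete analogue of $\mathcal N=2$ super Weil–Petersson volumes*, arXiv:2610.13667.
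14. L. Chekhov and P. Norbury, *Topological recursion with hard edges*, arXiv:1702.08631.
15. J. E. Andersen, L. Chekhov, P. Norbury and R. Penner, *Models of discretized moduli spaces, cohomological field theories, and Gaussian means*, arXiv:1501.05867.
16. G. Borot and A. Guionnet, *Asymptotic expansion of $\beta$ matrix models in the one-cut regime*, Commun. Math. Phys. 317 (2013) 447.
17. L. Chekhov, *Matrix models with hard walls: geometry and solutions*, J. Phys. A 39 (2006) 8857.
18. M. Kontsevich and Y. Soibelman, *Airy structures and symplectic geometry of topological recursion*, arXiv:1701.09137; J. E. Andersen, G. Borot, L. Chekhov and N. Orantin, *The ABCD of topological recursion*, arXiv:1703.03307.
19. A. Alexandrov, *Cut-and-join description of generalized Brezin–Gross–Witten model*, arXiv:1608.01627.
20. N. Do and P. Norbury, *Topological recursion on the Bessel curve*, arXiv:1608.02781.
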